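# From Hölder continuity to smoothness at the critical exponent for the supercritical SQG equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constantin and Wu proved that weak solutions of supercritical quasi-geostrophic equations are Hölder continuous when the velocity lies in $L^\infty_tC^{1-2\alpha}$. For the surface quasi-geostrophic (SQG) equation, under the same hypothesis, we prove spatial smoothness near every point at which the time slice does not have a cusp of order exactly $1-2\alpha$ at every small scale. This gives a large-data endpoint criterion of Escauriaza–Seregin–Šverák type: weak solutions in $L^\infty_t\dot B^{1-2\alpha}_{\infty,q}$ with $q<\infty$, and in particular those in $L^\infty_t\dot H^{2-2\alpha}$, are smooth. At a first singular time these critical norms must grow at least like a power of a logarithm.

## 1. Introduction

Fix $n\ge2$ and $0<\alpha<\frac12$. Put
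$$\gamma=2\alpha,\qquad \beta=1-2\alpha,\qquad \sigma=1-\alpha,\qquad \Lambda=(-\Delta)^{1/2}.$$
We study
$$\partial_t\theta+u\cdot\nabla\theta+\Lambda^\gamma\theta=0,\qquad u=\mathcal R\theta,\qquad \operatorname{div}u=0\quad\text{in }\mathbb R^n. \tag{1}$$
Here $\mathcal R$ is a real singular integral operator whose symbol is homogeneous of degree zero and smooth away from the origin. We call $\mathcal R$ *Hamiltonian* if $\mathcal R=A\nabla\Lambda^{-1}$ for a constant antisymmetric matrix $A$. The SQG equation is the case $n=2$, $u=\nabla^\perp\Lambda^{-1}\theta$.

A *weak solution* on $[0,T]$ is a distributional solution in $L^\infty_tL^2\cap L^2_t\dot H^\alpha$. We always take the representative that is weakly continuous in $L^2$. A point of $\mathbb R^n\times(0,T]$ is *regular* if every spatial derivative of $\theta$ is bounded on one relative neighbourhood of it. Otherwise it is *singular*.

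We write $[g]_s$ for the Hölder seminorm and $\omega_g(R)=\sup_{|x-y|\le R}|g(x)-g(y)|$. We use the Besov norm
$$\|g\|_{\dot B^\beta_{\infty,q}}=\Big(\int_0^\infty\big(R^{-\beta}\omega_g(R)\big)^q\,\frac{dR}R\Big)^{1/q}.$$

### Previous results

Constantin and Wu [1, Theorem 4.1] proved that a bounded weak solution with $u\in L^\infty_tC^\beta$ belongs to $C^\delta$ for some $\delta>0$. For the linear equation, Silvestre [5] removed the divergence condition, and Silvestre, Vicol and Zlatoš [6] showed that the exponent $\beta$ cannot be lowered.

For SQG, smoothness is known under each of the following assumptions:

* $\theta\in L^\infty_tC^s$ with $s>\beta$ (Constantin–Wu [2]);
* $\theta\in L^r_tB^{\beta+2/p+\gamma/r}_{p,\infty}$ with $2\le p,r<\infty$ (Dong–Pavlović [3]);
* $\theta\in L^r_tC^{\beta+\gamma/r}$ with $r<\infty$, or $\theta\in C_tC^\beta$ (Dong–Pavlović [4]).

Frequency-localized, sum-space and endpoint variants appear in [7, 8, 9]. In the critical Sobolev space, the continuation criterion of [10], extended to generalized SQG in [11], uses $L^2_t\dot H^{2-\alpha}$. Colombo and Haffter [12] proved space-time $\varepsilon$-regularity for suitable solutions when $\alpha>\frac14$, and partial regularity for $\alpha$ near $\frac12$.

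To my knowledge, all earlier scale-invariant criteria with time exponent $\infty$ require smallness or continuity in time. In particular, it was not known whether the $H^{2-2\alpha}$ norm must become unbounded at a singularity.

### New results

**Theorem 1 (smoothness or a full cusp).** *Let $\mathcal R$ be Hamiltonian. There is $N=N(n,\alpha,\mathcal R)$ with the following property. Let $\theta$ be a weak solution on $[0,T]$ with $[\theta(t)]_\beta+[u(t)]_\beta\le M$ for all $t$, where $M\ge2$. Put $\varepsilon=M^{-N}$. Suppose that for some $x_0$, some $t_0\in(0,T]$ and a single radius $R\in(0,t_0^{1/\gamma}]$,*
$$\sup_{|x-x_0|\le R}|\theta(x,t_0)-\theta(x_0,t_0)|\le\varepsilon R^\beta. \tag{2}$$
*Then $(x_0,t_0)$ is regular, and $[\theta(t_0)]_{C^\sigma(B_{\varepsilon R/2}(x_0))}\le(\varepsilon R)^{-\alpha}$.*

For SQG, and whenever $A$ is invertible, $[\theta]_\beta$ and $[u]_\beta$ are comparable. The standing hypothesis is then exactly that of [1], with no restriction on the size of $M$. The conclusion $C^\delta$ improves to $C^\infty$ in space, except at points where
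$$M^{-N}R^\beta<\sup_{|x-x_0|\le R}|\theta(x,t_0)-\theta(x_0,t_0)|\le MR^\beta\quad\text{for all }0<R\le t_0^{1/\gamma}.$$

**Theorem 2 (endpoint criteria).** *Let $\mathcal R$ be Hamiltonian and let $\theta$ be a weak solution on $[0,T]$.*

*(a) If $\theta\in L^\infty_tC^\beta$ and $\liminf_{R\to0}R^{-\beta}\omega_{\theta(t_0)}(R)=0$ at a time $t_0\in(0,T]$, then $\theta\in C^\infty(\mathbb R^n\times I)$ for a neighbourhood $I$ of $t_0$ in $(0,T]$.*

*(b) If $\theta\in L^\infty_t\dot B^{\beta+n/p}_{p,q}$ with $1\le p\le\infty$ and $1\le q<\infty$, then $\theta\in C^\infty(\mathbb R^n\times(0,T])$.*

*(c) If $\theta\in L^\infty_t\dot B^{\beta+n/p}_{p,\infty}$ with $1\le p<\infty$, then there are finitely many singular points at each positive time.*

For SQG, part (b) includes $\theta\in L^\infty_t\dot H^{2-2\alpha}$ and $\nabla\theta\in L^\infty_tL^{1/\alpha}$. It is the analogue of the Navier–Stokes theorem of Escauriaza, Seregin and Šverák [13].

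**Theorem 3 (blow-up rate).** *Let $\mathcal R$ be Hamiltonian and let $k>n/2+1$ be an integer. Suppose that a solution $\theta\in C([0,T);H^k)$ cannot be continued past $T<\infty$. Then for $1\le q<\infty$ and $T/2<t<T$,*
$$2+\sup_{s\le t}\|\theta(s)\|_{\dot B^\beta_{\infty,q}}\ge\Big(\log\frac t{T-t}\Big)^{c/q},\qquad c=c(n,\alpha,\mathcal R)>0.$$

The last result holds for every $\mathcal R$, under the hypotheses of [1]. Put
$$w(x)=\langle x\rangle^{-n/2-1},\qquad \|g\|_*=\min_{c\in\mathbb R}\|w(g-c)\|_{L^2}.$$

**Theorem 4 (general $\mathcal R$).** *There is $N_0=N_0(n,\alpha,\mathcal R)$ with the following property. Let $\theta$ be a bounded weak solution on $[0,T]$ with $[u(t)]_\beta\le M$, where $M\ge2$. Let $\dot X=u(X,t)$, let $r>0$, and suppose that $0\le t_1=t_0-M^{-2}r^\gamma<t_0\le T$. If*
$$r^{-\beta}\|\theta(X(t_1)+r\,\cdot\,,t_1)\|_*\le M^{-N_0},$$
*then $(X(t_0),t_0)$ is regular.*

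We do not exclude full cusps. Whether a large $L^\infty_tC^\beta$ bound alone forces smoothness everywhere is not settled here.

### Method and credit

The main new step is Proposition 8, a local quantitative backward uniqueness estimate at critical regularity. For decaying smooth SQG solutions, the quotient $\|\theta\|_{L^2}^2/\|\theta\|_{\dot H^{-1/2}}^2$ is nonincreasing, as the Dirichlet quotient is for two-dimensional Navier–Stokes [15]. We localize this quotient and show that its monotonicity defect absorbs the localization errors. Logarithmic convexity, in the spirit of Agmon–Nirenberg and Bardos–Tartar [16], then propagates smallness backward in time.

Combining backward uniqueness with $\varepsilon$-regularity is the strategy of [13]. Summing over scales to obtain a rate follows Tao [14]. Moving frames were used by Caffarelli and Vasseur and in [1], and excess decay for SQG was used in [12].

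## 2. Preliminaries

Unless stated otherwise, constants $C,c,a>0$ depend only on $n,\alpha,\mathcal R$. Since $M\ge2$, they can be absorbed into powers of $M$. We set
$$\tau=M^{-2},\qquad J=(1-\Delta)^{1/2},\qquad \|g\|_{H^s}=\|J^sg\|_{L^2}.$$
Fix a radial $\chi\in C_c^\infty$ equal to $1$ near $0$, and a radial mollifier $\rho_\ell$ supported in $B_\ell$. We use three standard facts.

**(F1)** Multiplication by $b\in C^\beta$ is bounded on $H^s$ for $|s|\le\beta/2$, with norm at most $C(\|b\|_\infty+[b]_\beta)$.

**(F2)** Let $m$ be a symbol of order $d$, that is, $|\partial^\nu m(\xi)|\le C_\nu\langle\xi\rangle^{d-|\nu|}$. Then $w\,m(D)w^{-1}-m(D)$ maps $H^s$ to $H^{s-d+1}$ for every $s$.

To see this, Taylor-expand $1/w(y)$ at $x$ to a large order $L$:
$$\frac{w(x)}{w(y)}=1+\sum_{1\le|\nu|<L}c_\nu(x)(y-x)^\nu+\sum_{|\nu|=L}r_\nu(x,y)(y-x)^\nu .$$
The coefficients are bounded together with all their derivatives. Multiplying the kernel of $m(D)$ by $(y-x)^\nu$ gives the kernel of a multiplier of order $d-|\nu|$. For large $L$, the remainder kernels have any prescribed number of derivatives, all bounded and rapidly decreasing in $x-y$.

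**(F3)** The kernel $k$ of $\chi(D)\Lambda^\gamma$ and the kernel $p_s$ of $e^{-s\Lambda^\gamma}$ satisfy
$$|\nabla^jk(x)|\le C_j\langle x\rangle^{-n-\gamma-j},\qquad |\nabla^jp_s(x)|\le C_j\,s\,(s^{1/\gamma}+|x|)^{-n-\gamma-j}.$$

### Centred solutions

A *centred solution* on a compact time interval is a function $\theta\in L^\infty_t(L^2\cap L^\infty)\cap L^2_tH^\alpha$, weakly continuous in $L^2$, such that
$$\partial_t\theta+\operatorname{div}(v\theta)+\Lambda^\gamma\theta=0,\qquad v=\mathcal R\theta-(\mathcal R\theta)(0,t),\qquad [v(t)]_\beta\le M. \tag{3}$$
In particular $|v(x,t)|\le M|x|^\beta$. The unweighted $L^2$ and $L^\infty$ norms of $\theta$ will not enter the estimates of Sections 3–5.

Let $\theta$ be a bounded weak solution with $[u]_\beta\le M$. Since $u\in L^\infty_tL^2$, the field $u$ is bounded. It is jointly continuous, by weak continuity in time and equicontinuity in space. Peano's theorem therefore gives a trajectory $\dot X=u(X,t)$ through any point. For any such trajectory and any $r>0$,
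$$\tilde\theta(y,s)=r^{-\beta}\,\theta\big(X(t_0+r^\gamma s)+ry,\;t_0+r^\gamma s\big) \tag{4}$$
is a centred solution with the same $M$. The same holds if $\theta$ is centred and $X$ is a trajectory of $v$. This transformation preserves $[\theta]_\beta$.

## 3. Weighted energy and Hamiltonian

Let $\theta$ be centred. Put
$$\bar\theta(t)=\frac{\int w^2\theta}{\int w^2},\qquad f=w(\theta-\bar\theta).$$
Then $\langle f,w\rangle=0$ and $\|f\|_{L^2}=\|\theta\|_*$. Define
$$\mathcal E=\|f\|_{L^2}^2,\quad \mathcal D=\|f\|_{H^\alpha}^2,\quad \mathcal H=\|f\|_{H^{-1/2}}^2,\quad \mathcal G=\|f\|_{H^{-\beta/2}}^2,\quad \mathcal K=\|f\|_{H^{\beta/2-1}}^2 .$$
By Cauchy–Schwarz, $\mathcal H\le\sqrt{\mathcal G\mathcal K}$.

**Lemma 5.** *We have $\partial_tf+\operatorname{div}(vf)+J^\gamma f=F$, where*
$$\|F\|_{H^s}\le CM\|f\|_{H^s}\qquad\text{for } s=0\text{ and }s=-\beta/2.$$

*Proof.* Split $\Lambda^\gamma=(1-\chi(D))\Lambda^\gamma+\chi(D)\Lambda^\gamma$. Both parts annihilate constants. The symbol $(1-\chi)|\xi|^\gamma-\langle\xi\rangle^\gamma$ has order $\gamma-2$, and $\gamma<1$. Hence (F2) gives
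$$w(1-\chi(D))\Lambda^\gamma\theta=J^\gamma f+P_1f,$$
with $P_1$ bounded on every $H^s$.

Next, $w\,(k*\theta)$ equals $P_2f$ plus a time-dependent multiple of $w$, where $P_2$ has kernel
$$P_2(x,y)=\frac{w(x)}{w(y)}\,[k(x-y)-k(-y)].$$
For $|y|\le2\langle x\rangle$, estimate the two terms separately by (F3). For $|y|>2\langle x\rangle$, use the mean value theorem. This gives
$$|P_2(x,y)|+|\nabla_yP_2(x,y)|\le C\langle x-y\rangle^{-n-\gamma}+C\big(\langle x\rangle\langle y\rangle\big)^{-(n+\gamma)/2}.$$
The first term is an integrable convolution kernel and the second is a Hilbert–Schmidt kernel. Thus $P_2:H^{-1}\to L^2$ is bounded. Put $P=P_1+P_2$.

Let $b=v\cdot\nabla\log w$. The bounds $|v|\le M|x|^\beta$, $[v]_\beta\le M$ and $|\nabla^j\log w|\le C\langle x\rangle^{-j}$ for $j=1,2$ give $\|b\|_{C^\beta}\le CM$. The function $\bar\theta$ is Lipschitz, because $\partial_t\theta\in L^\infty_tH^{-1}$. Multiplying (3) by $w$, we obtain the stated equation with
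$$F=bf-Pf+\lambda(t)w$$
for some scalar $\lambda(t)$. Pairing that equation with $w$ and using $\langle f,w\rangle=0$ gives
$$\lambda\|w\|_{L^2}^2=-2\langle bf,w\rangle+\langle f,J^\gamma w\rangle+\langle Pf,w\rangle .$$
The weight $w$ lies in every $H^s$. So (F1) gives $|\lambda|\le CM\|f\|_{H^{-\beta/2}}$, and then the bound for $F$. ∎

**Lemma 6.** *The function $\mathcal E$ is absolutely continuous, and $|\mathcal E'+2\mathcal D|\le CM\mathcal E$.*

*Proof.* We mollify, as in Constantin–E–Titi [17]. Let $f_\ell=\rho_\ell*f$ and $\eta_\ell=\rho_\ell*\rho_\ell$. Then
$$\tfrac12\tfrac d{dt}\|f_\ell\|_{L^2}^2+\|f_\ell\|_{H^\alpha}^2=\langle\rho_\ell*F,f_\ell\rangle+\Pi_\ell,\qquad \Pi_\ell=\int f\,v\cdot\nabla(\eta_\ell*f).$$
Symmetrizing and using $\operatorname{div}v=0$, we get
$$\Pi_\ell=-\frac14\iint(f(x)-f(y))^2\,(v(x)-v(y))\cdot\nabla\eta_\ell(x-y)\,dx\,dy.$$
Since $\beta-1=-\gamma$,
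$$|\Pi_\ell|\le CM\iint_{|x-y|\le2\ell}\frac{|f(x)-f(y)|^2}{|x-y|^{n+\gamma}}\,dx\,dy .$$
This tends to $0$ in $L^1_t$, because $f\in L^2_tH^\alpha$. By weak continuity, the mollified identity may be integrated between any two times. Letting $\ell\to0$ gives $\frac12\mathcal E'+\mathcal D=\langle F,f\rangle$ in integrated form. Lemma 5 finishes the proof. ∎

**Lemma 7.** *If $\mathcal R$ is Hamiltonian, then $\mathcal H$ is absolutely continuous and*
$$|\mathcal H'+2\mathcal G|\le CM\sqrt{\mathcal G\mathcal K}.$$

*Proof.* Put $g=J^{-1}f\in L^\infty_tH^1$. Since $f\in L^\infty_tL^2$ and $\partial_tf\in L^\infty_tH^{-1}$, the function $\mathcal H$ is absolutely continuous and
$$\tfrac12\mathcal H'+\mathcal G=\langle F,g\rangle+\int f\,v\cdot\nabla g .$$
By Lemma 5, $|\langle F,g\rangle|\le\|F\|_{H^{-\beta/2}}\|g\|_{H^{\beta/2}}\le CM\sqrt{\mathcal G\mathcal K}$.

Write $v=v_0+v_1$ with $v_0=\chi(D)v$. Both fields are divergence free, and
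$$\|\nabla v_0\|_\infty+\|v_1\|_{C^\beta}\le CM.$$

*Low frequencies.* Let $\Phi_s$ be the flow of $v_0(\cdot,t)$ with $t$ frozen. Composition with $\Phi_s$ is an isometry of $L^2$ and has norm at most $e^{CM|s|}$ on $H^1$. By interpolation, its norm on $H^{1/2}$ is at most $e^{CM|s|/2}$. Differentiate $\|g\circ\Phi_s\|_{H^{1/2}}^2$ at $s=0$ for Schwartz $g$, and extend to $g\in H^1$ by density. This yields
$$\Big|\int Jg\;v_0\cdot\nabla g\Big|\le CM\|g\|_{H^{1/2}}^2=CM\mathcal H\le CM\sqrt{\mathcal G\mathcal K}.$$

*High frequencies.* Let $m(\xi)=(1-\chi(\xi))\,i\xi/|\xi|$. Then $v_1=A\,m(D)(\theta-\bar\theta)$, so
$$wv_1=A(\nabla g+Sf),\qquad S=w\,m(D)w^{-1}-\nabla J^{-1}.$$
The symbol $m-i\xi/\langle\xi\rangle$ has order $-2$. By (F2), $S$ maps $H^{s-1}$ to $H^s$. Since $A$ is antisymmetric, $v_1\cdot(\nabla g+Sf)=0$ almost everywhere. Therefore, by (F1),
$$\Big|\int f\,v_1\cdot\nabla g\Big|=\Big|\int f\,v_1\cdot Sf\Big|\le CM\|f\|_{H^{-\beta/2}}\|Sf\|_{H^{\beta/2}}\le CM\sqrt{\mathcal G\mathcal K}.\qquad∎$$

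## 4. Smallness propagates backward

**Proposition 8.** *Let $\mathcal R$ be Hamiltonian. Let $\theta$ be a centred solution on $[-2\tau,0]$ with $[\theta(-2\tau)]_\beta\le M$. Then*
$$\|\theta(-\tau)\|_*\le M^C\,\|\theta(0)\|_*^{\,a}.$$

*Proof.* We may assume $\mathcal E(-\tau)>0$. By Lemma 6 and Gronwall's inequality, $\mathcal E>0$ on $[-2\tau,-\tau]$. Let $t_*\in(-\tau,0]$ be maximal such that $\mathcal E>0$ on $[-2\tau,t_*)$. On this interval define
$$Q=\frac{\mathcal E}{\mathcal H}\ge1,\qquad \Gamma=\frac{\mathcal D}{\mathcal E}-\frac{\mathcal G}{\mathcal H}.$$

*Step 1: the defect $\Gamma$ controls the error.* At a fixed time, let $\mathbb P$ be the probability measure proportional to $\langle\xi\rangle^{-1}|\hat f(\xi)|^2d\xi$. Let $\mathbb E$ be its expectation, and put $z=\langle\xi\rangle\ge1$. Then
$$Q=\mathbb Ez,\qquad \frac{\mathcal D}{\mathcal H}=\mathbb Ez^{1+\gamma},\qquad \frac{\mathcal G}{\mathcal H}=\mathbb Ez^\gamma,\qquad \frac{\mathcal K}{\mathcal H}=\mathbb Ez^{-\gamma}.$$
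Jensen's inequality gives $\mathbb Ez^\gamma\le Q^\gamma$ and $\mathbb Ez^{1+\gamma}\ge Q^{1+\gamma}$. Hence
$$Q^\gamma\le\frac{\mathcal D}{\mathcal E}\le Q^\gamma+\Gamma. \tag{5}$$
Moreover,
$$\Gamma=Q^{-1}\,\mathbb E\big[(z-Q)(z^\gamma-Q^\gamma)\big]\ge\tfrac12(1-2^{-\gamma})\,Q^\gamma\,\mathbb P(z\le Q/2),$$
because the integrand is nonnegative. Using $z\ge1$, we deduce
$$\frac{\mathcal G\mathcal K}{\mathcal H^2}\le Q^\gamma\,\mathbb Ez^{-\gamma}\le2^\gamma+Q^\gamma\,\mathbb P(z\le Q/2)\le C(1+\Gamma).$$
Lemmas 6 and 7 and Young's inequality now give
$$(\log Q)'\le-2\Gamma+CM\sqrt{1+\Gamma}\le-\Gamma+CM^2. \tag{6}$$

*Step 2: logarithmic convexity.* Put $q=Q(-\tau)^\gamma$. Recall that $M^2\tau=1$, $\Gamma\ge0$ and $Q\ge1$. Integrating (6) gives
$$Q^\gamma\ge cq\ \text{ on }[-2\tau,-\tau],\qquad Q^\gamma\le Cq\ \text{ on }[-\tau,t_*),\qquad \int_{-\tau}^{t_*}\Gamma\,dt\le\frac{\log q}{\gamma}+C.$$
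By Lemma 6, $|(\log\mathcal E)'+2\mathcal D/\mathcal E|\le CM$. The lower bound in (5) therefore gives
$$\log\frac{\mathcal E(-2\tau)}{\mathcal E(-\tau)}\ge c\,\tau q-C. \tag{7}$$
For $-\tau\le t<t_*$, the upper bound in (5) gives
$$\log\frac{\mathcal E(-\tau)}{\mathcal E(t)}\le C(\tau q+\log q+1)\le C(\tau q+\log M), \tag{8}$$
where we used $\log q\le\tau q+\log(1/\tau)$.

By continuity $\mathcal E(t_*)>0$. So $t_*=0$, and (8) holds at $t=0$. Eliminating $\tau q$ between (7) and (8), we find
$$\mathcal E(-\tau)^{1+C_1}\le M^{C}\,\mathcal E(-2\tau)^{C_1}\,\mathcal E(0).$$
Finally, $\mathcal E(-2\tau)\le M^2\int w^2|x|^{2\beta}\le CM^2$. The claim follows with $a=1/(1+C_1)$. ∎

## 5. Smallness implies subcritical regularity

In this section $\mathcal R$ is general. For a centred solution on $[-1,0]$ put
$$e(\theta)=\Big(\int_{-1}^0\|\theta(t)\|_*^2\,dt\Big)^{1/2},\qquad \theta^\mu(y,s)=\mu^{-\beta}\theta(\mu y,\mu^\gamma s).$$
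For $\mu\le1$, the function $\theta^\mu$ is again centred on $[-1,0]$, with the same $M$.

**Lemma 9.** *There are $\mu=M^{-N_1}$ and $e_0=M^{-N_2}$, with $N_1,N_2$ depending only on $n,\alpha,\mathcal R$, such that $e(\theta)\le e_0$ implies $e(\theta^\mu)\le\mu^\alpha e(\theta)$.*

*Proof.* We may assume $0<e=e(\theta)\le1$. Integrate Lemma 6 from a time in $[-1,-\frac34]$ at which $\mathcal E\le4e^2$. This gives
$$\sup_{[-3/4,0]}\mathcal E+\int_{-3/4}^0\mathcal D\,dt\le CMe^2. \tag{9}$$

*Step 1: the drift is small.* Let $u=\mathcal R\theta$ and $0<\lambda\le1$. Write
$$u=\chi(D/\lambda)u+(1-\chi(\lambda D))u+k_\lambda*(\theta-\bar\theta),$$
where $k_\lambda$ is the Schwartz kernel of $(\chi(\lambda D)-\chi(D/\lambda))\mathcal R$.

The first term has gradient at most $CM\lambda^\gamma$. The second is bounded by $CM\lambda^\beta$. Since $\|k_\lambda/w\|_{L^2}\le C\lambda^{-C}$, Cauchy–Schwarz bounds the third term by $C\lambda^{-C_0}\|\theta\|_*$ on $|x|\le1/\lambda$. For $|x|\ge1/\lambda$ we have directly $|v|\le M|x|^\beta\le M\lambda^\gamma|x|$. Taking $\lambda=e^{1/(2C_0)}$ and using (9), we get
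$$\delta:=\sup_{-3/4\le t\le0}\big\|v(t)/\langle x\rangle\big\|_\infty\le CMe^{c}. \tag{10}$$

*Step 2: approximation by a Lipschitz function.* Let $\theta_\ell=\rho_\ell*\theta$ with $\ell\le1$. Since $\theta-\bar\theta=f/w$ and $1/w$ is smooth,
$$\|\theta-\theta_\ell\|_{L^2(B_1)}\le C\ell^\alpha\mathcal D^{1/2}. \tag{11}$$
For $t_1=-\frac34$ and $t\in[-\frac12,0]$, Duhamel's formula and $\operatorname{div}v=0$ give
$$\nabla\theta_\ell(t)=\nabla(p_{t-t_1}*\rho_\ell)*(\theta-\bar\theta)(t_1)-\int_{t_1}^t\nabla^2(p_{t-s}*\rho_\ell)*\big[v(\theta-\bar\theta)\big](s)\,ds.$$
By (F3), the first kernel is at most $C\langle x\rangle^{-n-1-\gamma}$. The second is at most $C\ell^{-n-2}\langle x\rangle^{-n-2-\gamma}$: put the derivatives on $\rho_\ell$ when $|x|\le2$, and on $p_{t-s}$ otherwise. Cauchy–Schwarz gives
$$\int\langle y\rangle^{-n-1-\gamma}|\theta-\bar\theta|\,dy\le C\|\theta\|_*.$$
Therefore
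$$L:=\sup_{-1/2\le t\le0}\|\nabla\theta_\ell(t)\|_{L^\infty(B_1)}\le CM^{1/2}e\,(1+\delta\ell^{-n-2}). \tag{12}$$

*Step 3: rescaling.* Let $\mu^\gamma\le\frac12$, $t\in[-\mu^\gamma,0]$ and $c_*=\theta_\ell(0,t)$. By (11),
$$\big\|w\,(\theta(\mu\,\cdot)-c_*)\big\|_{L^2(|y|\le1/\mu)}\le CL\mu\sqrt{\log(1/\mu)}+C\mu^{-n/2}\ell^\alpha\mathcal D^{1/2}.$$
In the outer region, the substitution $x=\mu y$ gives
$$\big\|w\,(\theta(\mu\,\cdot)-c_*)\big\|_{L^2(|y|>1/\mu)}\le C\mu\big(\mathcal E^{1/2}+|\bar\theta-c_*|\big).$$
Comparing the two constants in $L^2(B_1)$ shows that $|\bar\theta-c_*|\le C(\mathcal E^{1/2}+\ell^\alpha\mathcal D^{1/2}+L)$.

Take the mean square over $t\in[-\mu^\gamma,0]$ and multiply by $\mu^{-\beta}$. By (9), (12) and $\beta+\alpha+n/2\le n$,
$$e(\theta^\mu)\le C_2M^{1/2}e\,\Big[\mu^{2\alpha}\sqrt{\log(1/\mu)}\,(1+\delta\ell^{-n-2})+\mu^{-n}\ell^\alpha\Big].$$
Now choose $\mu$, $\ell$ and $e_0$, in this order, so that
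$$C_2M^{1/2}\mu^\alpha\sqrt{\log(1/\mu)}\le\tfrac14,\qquad C_2M^{1/2}\mu^{-n}\ell^\alpha\le\tfrac12\mu^\alpha,\qquad \delta\le\ell^{n+2}.$$
By (10), each of the three can be taken to be a fixed negative power of $M$. ∎

**Proposition 10.** *There is $N_0=N_0(n,\alpha,\mathcal R)$ with the following property. Let $\theta$ be centred on $[-\tau,s_*]$, where $0\le s_*\le\tau$. If $\|\theta(-\tau)\|_*\le M^{-N_0}$, then*
$$[\theta(s)]_{C^\sigma(B_{1/2})}\le1\qquad\text{for }-\tau/2\le s\le s_*.$$

*Proof.* For a ball $B$, write $\operatorname{mo}(g,B)=\min_c\big(|B|^{-1}\int_B|g-c|^2\big)^{1/2}$.

First let $\vartheta$ be centred on $[-1,0]$ with $e(\vartheta)\le e_0$. Iterating Lemma 9 and applying (9) gives
$$\|\vartheta^{\mu^j}(0)\|_*\le CM^{1/2}\mu^{j\alpha}e(\vartheta)\qquad(j\ge0).$$
For $0<r\le1$, choose $j$ with $\mu^{j+1}<r\le\mu^j$. Since $\beta+\alpha=\sigma$, we obtain
$$\operatorname{mo}(\vartheta(0),B_r)\le M^Ce(\vartheta)\,r^\sigma. \tag{13}$$

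Now put $\eta=\|\theta(-\tau)\|_*$. By Lemma 6, $\|\theta(s)\|_*\le C\eta$ on $[-\tau,s_*]$. Fix $y_1\in B_1$ and $s_1\in[-\tau/2,s_*]$. Let $Y$ be a trajectory of $v$ with $Y(s_1)=y_1$. Since $|v|\le2M$ on $B_2$, it stays in $B_2$ during $[s_1-\tau/2,s_1]$.

Let $\vartheta$ be the transform (4) of $\theta$ along $Y$, at time $s_1$ and scale $r_0=(\tau/2)^{1/\gamma}$. For $|Y|\le2$ we have
$$\|g(Y+r_0\,\cdot)\|_*\le Cr_0^{-n/2}\|g\|_*.$$
Hence $e(\vartheta)\le M^C\eta$, which is at most $e_0$ if $N_0$ is large. By (13),
$$\operatorname{mo}(\theta(s_1),B_r(y_1))\le M^C\eta\,r^\sigma\qquad(0<r\le r_0).$$
For $r_0\le r\le1$ the same bound follows directly from $\|\theta(s_1)\|_*\le C\eta$. Campanato's characterization of Hölder spaces gives $[\theta(s_1)]_{C^\sigma(B_{1/2})}\le M^C\eta$. This is at most $1$ if $N_0$ is large. ∎

## 6. From subcritical regularity to smoothness

This section localizes the bootstrap of [2]. Let $\Delta_j=\varphi_j*$, $j\in\mathbb Z$, be the homogeneous Littlewood–Paley blocks, and write $g_j=\Delta_jg$.

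Suppose that $g$ is Lipschitz in time with values in $H^{-1}$, and that
$$\partial_tg_j+b\cdot\nabla g_j+\Lambda^\gamma g_j=h_j$$
with $b$ bounded and continuous. Then, for almost every $t$,
$$\tfrac d{dt}\|g_j\|_\infty+c\,2^{j\gamma}\|g_j\|_\infty\le\|h_j\|_\infty. \tag{14}$$
This is the frequency-localized maximum principle of Wang and Zhang [18]. Here is a short proof.

The function $g_j$ is Lipschitz in time with values in every $H^k$. It therefore suffices to evaluate the equation at a maximum point $x_*$ of $|g_j|$, where we may assume $g_j(x_*)\ge0$. Choose a Schwartz function $\psi\ge0$ with integral $1$ and with Fourier support so small that $\psi_j*g_j=0$, where $\psi_j=2^{jn}\psi(2^j\cdot)$. Since $\psi_j(y)\le C2^{-j\gamma}|y|^{-n-\gamma}$,
$$g_j(x_*)=\int\psi_j(y)\big(g_j(x_*)-g_j(x_*-y)\big)dy\le C2^{-j\gamma}\Lambda^\gamma g_j(x_*).$$
As $\nabla g_j(x_*)=0$, this proves (14).

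We also need two commutator estimates. If $\operatorname{div}u=0$, then
$$u\cdot\nabla g_j-\Delta_j\operatorname{div}(ug)=\int\nabla\varphi_j(x-y)\cdot(u(x)-u(y))\,(g(y)-g(x))\,dy. \tag{15}$$
For $0<s<1$ this is bounded by $C_s2^{j(1-2s)}[u]_s[g]_s$. For noninteger $s>1$, any $b,g\in C^s$ and $j\ge0$, we have [19, Lemma 2.100]
$$\|b\cdot\nabla g_j-\Delta_j(b\cdot\nabla g)\|_\infty\le C_s2^{-js}\|b\|_{C^s}\|g\|_{C^s}. \tag{16}$$

**Lemma 11.** *Let $\theta$ be a bounded weak solution with $u\in L^\infty_tC^\beta$. Suppose that $\sup_{t_1<t\le t_2}[\theta(t)]_{C^\sigma(B)}<\infty$ for an open ball $B$. Then all spatial derivatives of $\theta$ and $u$ are bounded on compact subsets of $B\times(t_1,t_2]$. The bounds depend only on the assumed norms, the order of the derivative and the geometry, and not on the centre of $B$.*

*Proof.* Suppose that $\theta\in L^\infty_tC^s$ locally in $B\times(t_1,t_2]$, for a noninteger $s\ge\sigma$. The same then holds for $u$. Indeed, for $\zeta\in C_c^\infty(B)$ we have $\mathcal R(\zeta\theta)\in C^s$, while $\mathcal R((1-\zeta)\theta)$ is smooth in the interior of $\{\zeta=1\}$ because $\theta\in L^2$.

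Let $\phi$ be smooth with compact support in $B\times(t_1,t_2]$. Take $\zeta=1$ near its spatial support. Then $g=\phi\theta$ vanishes near $t_1$ and solves
$$\partial_tg+\operatorname{div}(ug)+\Lambda^\gamma g=h:=\theta(\partial_t\phi+u\cdot\nabla\phi)+[\Lambda^\gamma,\phi]\theta .$$

We claim that $h\in L^\infty_tC^s(\mathbb R^n)$. This is clear for the first term. Next,
$$[\Lambda^\gamma,\phi](\zeta\theta)(x)=c\int\frac{\phi(x)-\phi(x+y)}{|y|^{n+\gamma}}\,(\zeta\theta)(x+y)\,dy .$$
The integrand has $C^s_x$ norm $O(\min(1,|y|)\,|y|^{-n-\gamma})$, which is integrable because $\gamma<1$. The remaining part is $-\phi\Lambda^\gamma((1-\zeta)\theta)$, which is smooth in $x$. This proves the claim.

If $s<1$, use (14) with $b=u$, together with (15). The integrand in (15) vanishes unless $x$ or $y$ lies in $\operatorname{supp}g$. In that case $|u(x)-u(y)|=O(|x-y|^s)$, because $u$ is bounded and is $C^s$ near $\operatorname{supp}g$. We get $\|g_j\|_\infty=O(2^{-j(2s-\beta)})$ for $j\ge0$.

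If $s>1$, then $\operatorname{div}(ug)=\zeta u\cdot\nabla g$. Using (14) and (16) with $b=\zeta u$, we get $\|g_j\|_\infty=O(2^{-j(s+\gamma)})$ for $j\ge0$.

In both cases the local exponent improves by any amount less than $\alpha$, since $s-\beta\ge\alpha$. Iteration proves the lemma. ∎

## 7. Proofs of the theorems

**Proof of Theorem 4.** Let $\tilde\theta$ be given by (4). The hypothesis says that $\|\tilde\theta(-\tau)\|_*\le M^{-N_0}$. By Proposition 10,
$$[\theta(t)]_{C^\sigma(B_{r/2}(X(t)))}\le r^{-\alpha}\qquad\text{for }|t-t_0|\le\tau r^\gamma/2,\ \ t\le T. \tag{17}$$
When $\|u\|_\infty|t-t_0|\le r/4$, these balls contain $B_{r/4}(X(t_0))$. Lemma 11 applies. ∎

**Proof of Theorem 1.** The solution is bounded, since it is bounded in $L^2$ and $[\theta]_\beta\le M$. Take a trajectory with $X(t_0)=x_0$, put $r=\varepsilon R$, and define $\tilde\theta$ by (4). Since $r^\gamma\le t_0$, it is defined on $[-2\tau,0]$.

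By (2), $|\tilde\theta(y,0)-\tilde\theta(0,0)|\le\varepsilon^\gamma$ for $|y|\le1/\varepsilon$. For all other $y$ this difference is at most $M|y|^\beta$. Hence
$$\|\tilde\theta(0)\|_*\le C\varepsilon^\gamma+M\Big(\int_{|y|>1/\varepsilon}|y|^{2\beta-n-2}dy\Big)^{1/2}\le CM\varepsilon^\gamma.$$
Proposition 8 gives $\|\tilde\theta(-\tau)\|_*\le M^C\varepsilon^{a\gamma}$, which is at most $M^{-N_0}$ if $N$ is large. Theorem 4 and (17) give both conclusions. ∎

**Proof of Theorem 2.** (a) Since $[u]_\beta\le C[\theta]_\beta$, Theorem 1 applies for some $M$. There is one radius $R$ for which (2) holds at every $x_0$. So (17) and Lemma 11 apply uniformly in $x_0$, and every spatial derivative of $\theta$ and $u$ is bounded on $\mathbb R^n\times I$ for a neighbourhood $I$ of $t_0$. Time derivatives are then bounded inductively from
$$\partial_t\theta=-\operatorname{div}(u\theta)-\Lambda^\gamma\theta,\qquad \partial_tu=-\mathcal R\operatorname{div}(u\theta)-\Lambda^\gamma u,$$
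because $\Lambda^\gamma$ and $\mathcal R\operatorname{div}$ map $C_b^{k+2}$ to $C_b^k$.

(b) By Bernstein's inequality and the characterization of Besov norms by differences [19, Chapter 2], $\theta\in L^\infty_t\dot B^\beta_{\infty,q}$. Monotonicity of $\omega_g$ gives
$$[g]_\beta\le3\|g\|_{\dot B^\beta_{\infty,q}}. \tag{18}$$
Thus $\theta\in L^\infty_tC^\beta$, and $\theta$ is jointly continuous. Consequently $\omega_{\theta(t)}(R)$ is lower semicontinuous in $t$. By Fatou's lemma, $\theta(t)\in\dot B^\beta_{\infty,q}$ for *every* $t\in[0,T]$. Since $q<\infty$, the lower limit in (a) vanishes at every time, and (a) applies.

(c) As in (b), Theorem 1 applies, and by weak continuity the Besov bound holds at every time. Increasing $p$, we may assume that $\beta+n/p<1$.

Let $x_1,\dots,x_m$ be distinct singular points at time $t_0$, and let $R$ be small. By Theorem 1 there are points $y_i$ with $|y_i-x_i|\le R$ and $|\theta(y_i,t_0)-\theta(x_i,t_0)|>\varepsilon R^\beta$. Put $d=(\varepsilon/4M)^{1/\beta}$. Then $|\theta(x,t_0)-\theta(y,t_0)|\ge\varepsilon R^\beta/2$ on $B_{dR}(x_i)\times B_{dR}(y_i)$, and these sets are disjoint for small $R$. Hence
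$$c_{M,p}\,m\,R^{2n+\beta p}\le\int_{|h|\le3R}\|\theta(\cdot+h,t_0)-\theta(\cdot,t_0)\|_{L^p}^p\,dh\le C_p\,R^{2n+\beta p}\,\|\theta(t_0)\|^p_{\dot B^{\beta+n/p}_{p,\infty}} .$$
This bounds $m$. ∎

**Proof of Theorem 3.** We first prove the standard subcritical lower bound
$$[\theta(t)]_\sigma\ge c\,(T-t)^{-1/2}. \tag{19}$$
For $t\le t'<T$ let $W(t')=\sup_{t\le s\le t'}[\theta(s)]_\sigma$, which is continuous in $t'$. Apply (14) and (15) to $g=\theta$. For all $j\in\mathbb Z$,
$$2^{j\sigma}\|\Delta_j\theta(t')\|_\infty\le CW(t)+C\,2^{j\alpha}\min(t'-t,\,2^{-2j\alpha})\,W(t')^2 .$$
Hence $W(t')\le CW(t)+C(T-t)^{1/2}W(t')^2$.

If (19) failed for a sufficiently small $c$, then $W$ would stay bounded up to $T$ by continuity. The $L^2$ norm is nonincreasing. Lemma 11 would then bound $\|\nabla\theta\|_\infty+\|\nabla u\|_\infty$ near $T$. The usual estimate
$$\tfrac d{dt}\|\theta\|_{H^k}\le C_k(\|\nabla\theta\|_\infty+\|\nabla u\|_\infty)\|\theta\|_{H^k}$$
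would allow continuation past $T$, a contradiction. This proves (19).

Now fix $t\in(T/2,T)$ and put $Z=2+\sup_{s\le t}\|\theta(s)\|_{\dot B^\beta_{\infty,q}}$. By (18), Theorem 1 applies on $[0,t]$ with $M=Z^C$, where $C$ does not depend on $q$. Let $\varepsilon=M^{-N}$.

Suppose that $R^\gamma\le t$ and $\omega_{\theta(t)}(R)\le\varepsilon R^\beta$. Use Theorem 1 at every point for distances less than $\varepsilon R/2$, and $[\theta]_\beta\le M$ for larger distances. This gives
$$[\theta(t)]_\sigma\le2M(\varepsilon R)^{-\alpha}.$$
Together with (19), it forces $R^\gamma\le Z^{C_3}(T-t)$. Consequently
$$\omega_{\theta(t)}(R)>\varepsilon R^\beta\qquad\text{whenever}\qquad Z^{C_3}(T-t)<R^\gamma\le t.$$
Integrating over these radii, we obtain
$$Z^q\ge\frac{\varepsilon^q}{\gamma}\Big(\log\frac t{T-t}-C_3\log Z\Big).$$
Since $Z\ge2$ and $\varepsilon$ is a fixed negative power of $Z$, it follows that $\log\frac t{T-t}\le Z^{Cq}$. ∎
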